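\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}
\usepackage[hidelinks,hypertexnames=false]{hyperref}

\setlist{leftmargin=*,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OPT}{\operatorname{OPT}}

\title{Constant-Factor Approximations for Weighted Ultrametric\\
and Tree Embedding with Outliers and Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

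\begin{document}
\maketitle

\begin{abstract}
Suppose that a weighted metric space embeds into an ultrametric with distortion $c$ after deleting points of total weight $k$. We give a deterministic polynomial time algorithm that deletes weight at most $k$ and embeds the remaining points with distortion $16c+4$. For additive error $\varepsilon$, and for both ultrametrics and tree metrics, we delete weight at most $(2+\gamma)k$ and obtain error $O_\gamma(\varepsilon)$, for every fixed $\gamma>0$. The previous algorithms deleted $3k$ and $4k$ points, respectively, and had error $O(\varepsilon\log n)$. Under the Unique Games Conjecture, the factor $2$ cannot be lowered, and for ultrametrics no constant factor on the outliers is possible without a constant-factor loss in distortion or error.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Distances can fail to be hierarchical in two ways: some points may be corrupted entirely, and all distances may be somewhat inaccurate. We study the problem of recovering a hierarchy when both happen. The input is a metric space $(X,\rho)$ on $n$ points with nonnegative weights $w$. A set $S\subseteq X$ has \emph{ultrametric distortion at most $c$} if some ultrametric $\upsilon$ on $S$ satisfies $\rho\le\upsilon\le c\rho$. It is \emph{within $\varepsilon$} of an ultrametric, or of a tree metric, if some such metric $\tau$ on $S$ satisfies $|\rho-\tau|\le\varepsilon$ on every pair. Given $c$ or $\varepsilon$, the task is to delete a set of outliers of minimum weight so that the other points have the required property.

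Sidiropoulos, Wang, and Wang~\cite{sww} introduced embeddings with outliers. For isometric embeddings they approximated the number of outliers within factor $3$ for ultrametrics and $4$ for tree metrics, and showed that a factor below $2$ is impossible in both cases under the Unique Games Conjecture (UGC). Fan~\cite{fan} recently obtained factor $5/2$ for weighted isometric embedding into ultrametrics. In the presence of noise, the algorithms of~\cite{sww} keep the factors $3$ and $4$, but the error grows from $\varepsilon$ to $O(\varepsilon\log n)$. That paper asks whether these guarantees can be improved, and whether multiplicative distortion can be handled (Section~1.3 of its arXiv version).

The difficulty is that an approximate ultrametric is not characterized by small subsets. In the metric $\log_2(1+|i-j|)$ on $\{1,\ldots,n\}$, every triple is within $1/2$ of an ultrametric, but the whole space requires error $\Omega(\log n)$. The obstructions are long chains of short steps, they occur at every scale, and hitting all of them is at least as hard as Multicut. We show that a constant factor of slack in the distortion removes this difficulty at all scales at once, at no cost in outliers.

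\subsection{Results}
\label{subsec:results}

Let $\OPT^{\times}_c(X,w)$ be the minimum weight of a set whose deletion leaves ultrametric distortion at most $c$.

\begin{theorem}[Main result]
\label{thm:main}
There is a deterministic polynomial time algorithm that, given $(X,\rho)$, $w$, and $c\ge1$, returns $A\subseteq X$ and an ultrametric $\upsilon$ on $X\setminus A$ such that
\[
 w(A)\le\OPT^{\times}_c(X,w)
 \qquad\text{and}\qquad
 \rho\le\upsilon\le(16c+4)\rho .
\]
\end{theorem}

There is no loss in the deleted weight, so the retained set is at least as heavy as every subset of distortion $c$, even when such subsets contain a vanishing fraction of the points. In this sense the theorem is an instance-optimal form of the metric Ramsey theorem~\cite{blmn,mendelnaor}. It also gives an ordinary approximation algorithm when the outliers have a hard budget.

\begin{corollary}
\label{cor:budget}
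Minimizing the ultrametric distortion, subject to deleting at most a given total weight, has a deterministic polynomial time $20$-approximation.
\end{corollary}

An additive guarantee $O(\varepsilon)$ includes the isometric problem as the case $\varepsilon=0$, so here a factor $2$ on the outliers is unavoidable under UGC. We come arbitrarily close to this factor while removing the dependence of the error on $n$. Fix the target class to be ultrametrics or tree metrics, and let $\OPT^+_\varepsilon(X,w)$ be the minimum weight whose deletion leaves a set within $\varepsilon$ of that class.

\begin{theorem}[Additive error]
\label{thm:additive}
For either target class, there are deterministic polynomial time algorithms that, given $(X,\rho)$, $w$, and $\varepsilon\ge0$, return $A\subseteq X$ and a metric of that class on $X\setminus A$ with the following guarantees.
\begin{enumerate}[label=(\roman*)]
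\item $w(A)\le3\OPT^+_\varepsilon(X,w)$, with error at most $6\varepsilon$ for ultrametrics and $18\varepsilon$ for tree metrics.
\item For any fixed $\gamma\in(0,1]$, $w(A)\le(2+\gamma)\OPT^+_\varepsilon(X,w)$, with error $O(\gamma^{-8}\varepsilon)$.
\end{enumerate}
For fixed $\gamma\in(0,1]$, one can also delete weight at most $(2+\gamma)\OPT^\times_c(X,w)$ in polynomial time and obtain ultrametric distortion $c^{O(\gamma^{-8})}$.
\end{theorem}

The last statement complements Theorem~\ref{thm:main} when $c$ is close to $1$. Some loss in distortion or error is necessary for ultrametrics, as Appendix~\ref{app:hardness} shows.

\begin{proposition}[Lower bounds]
\label{prop:hardness}
Fix $\alpha\ge1$. Under UGC, each of the following tasks is NP-hard for ultrametrics, and for $\alpha=1$ it is NP-hard unconditionally.
\begin{enumerate}[label=(\alph*)]
\item For any fixed integer $c\ge2$, deleting weight at most $\alpha\OPT^\times_c$ and obtaining distortion less than $2c$.
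\item Given $\varepsilon>0$, deleting weight at most $\alpha\OPT^+_\varepsilon$ and obtaining error less than $2\varepsilon$.
\end{enumerate}
\end{proposition}

Thus, unless $\mathrm P=\mathrm{NP}$, the best coefficient of $c$ in Theorem~\ref{thm:main} lies between $2$ and $16$. We do not determine it.

\subsection{Approach}

At one scale, a solution assigns a cluster label to each retained point, and nearby points must receive the same label. Rounding a fractional labeling discards some points. If every scale charges this loss to the same fractional deletion of a point, the total grows with the number of scales. We instead label \emph{balls}, including balls centered at outliers. Let $y_j(u)$ be the fractional indicator that the ball of radius about $2^j$ around $u$ contains a retained point. The ball of twice the radius contains the balls of all neighbors of $u$ and still meets only one cluster. This lets us keep $u$ at scale $j$ with probability at least $y_j(u)/y_{j+1}(u)$. The product over all scales telescopes to at least $y_0(u)$, the fractional indicator that $u$ itself is retained.

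The only property of balls used here is that neighboring balls lie in a common slightly larger ball. For additive error, where radii grow in steps of $O(\varepsilon)$, this property can fail. Restoring it by local ratio costs a factor $3$. To approach $2$, we delete the points with fractional value at most about $1/2$ and replace each ball by a \emph{coherent} part, in which no point of the space sees a gap in the distances. Coherent parts have the required nesting property. A neighborhood may now meet several of them, but we prove a packing inequality for the signed values $2y-1$. These values telescope in place of $y$, so a point with fractional deletion $x$ survives with probability about $1-2x$. Tree metrics reduce to this problem by choosing a root.

\subsection{Related work}

Without outliers, the best ultrametric in either sense can be found exactly~\cite{fkw}, and the additive error for tree metrics has a $3$-approximation~\cite{abfpt}. Our reduction from trees uses the Gromov product, as in~\cite{gromov,abfpt}. With outliers, the closest works are~\cite{sww,fan}. Chawla and Sheridan~\cite{chawlasheridan} study multiplicative distortion into Euclidean space. Chawla et al.~\cite{cfst} study probabilistic embeddings into hierarchically separated trees, obtaining $O(\eta^{-1}k\log k)$ outliers at expected distortion $(32+\eta)c$. Both their benchmark and their output are distributions over trees, so their result and ours are incomparable.

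Several ingredients come from earlier work. The rounding at one scale is that of Kleinberg and Tardos~\cite{kt}. Krauthgamer and Roughgarden~\cite{kr} applied it to approximate the best padded decomposition of a given metric at one scale, and Munagala et al.~\cite{mst} applied it to probabilistic tree embeddings. A product of ratios of ball sizes telescopes over scales in the Ramsey partitions of Mendel and Naor~\cite{mendelnaor}; here the counting measure is replaced by hitting probabilities chosen by a linear program. Our packing inequality uses the structural theorem behind the $2$-approximation for Cluster Vertex Deletion of Aprile et al.~\cite{aprile}, whose algorithm is also the last step in~\cite{fan}.

\section{Chains and consistent labelings}
\label{sec:prelim}

\subsection{Notation and input model}

All input numbers are rational and written in binary, and $n\ge2$. We write $w(S)=\sum_{u\in S}w(u)$. A \emph{dissimilarity} on $X$ is any symmetric rational function $d$ on pairs of distinct points. It may be negative and need not satisfy the triangle inequality. For a dissimilarity we use the convention $d(u,u)=-\infty$.

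A \emph{chain} in $S$ is a finite sequence of points of $S$, and its \emph{steps} are the values of $d$ on consecutive pairs. For distinct $u,v\in S$, let $d^*_S(u,v)$ be the minimum, over chains in $S$ from $u$ to $v$, of the largest step. Then $d^*_S\le d$, and concatenating chains shows that $d^*_S$ satisfies the strong triangle inequality. We call $S$ \emph{$t$-flat} for $d$ if
\[
 d(u,v)\le d^*_S(u,v)+t\qquad\text{for all distinct }u,v\in S.
\]
Subsets of a $t$-flat set are $t$-flat. For $p\in X$, define the dissimilarity
\[
 d_p(u,v)=\rho(u,v)-\rho(p,u)-\rho(p,v).
\]
The following facts are standard; compare~\cite{fkw,gromov,abfpt}.

\begin{lemma}[Chain conditions]
\label{lem:chains}
Let $S\subseteq X$.
\begin{enumerate}[label=(\alph*)]
\item $S$ has ultrametric distortion at most $c$ if and only if $\rho\le c\rho^*_S$ on $S$.
\item If $S$ is within $\varepsilon$ of an ultrametric, it is $2\varepsilon$-flat for $\rho$. If $S$ is $t$-flat for $\rho$, it is within $t/2$ of an ultrametric.
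\item If $S$ is within $\varepsilon$ of a tree metric and $p\in S$, it is $6\varepsilon$-flat for $d_p$. If $S$ is $t$-flat for $d_p$, where $p\in X$, it is within $t/2$ of a tree metric.
\end{enumerate}
The resulting metrics can be constructed in polynomial time.
\end{lemma}
\begin{proof}
In an ultrametric, the distance between the ends of a chain is at most its largest step. This gives the forward implications in (a) and (b). For the converses, use $c\rho^*_S$ and $\rho^*_S+t/2$ on distinct pairs.

For (c), let $\tau$ be the tree metric and form $\tau_p$ from it as $d_p$ is formed from $\rho$. The four-point condition says that $\tau_p$ satisfies the strong triangle inequality. Since $|d_p-\tau_p|\le3\varepsilon$, the set $S$ is $6\varepsilon$-flat. Conversely, write $d^*=(d_p)^*_S$. Every step incident to $u$ is at least $-2\rho(p,u)$, and $d^*\le d_p\le0$. Hence
\[
 0\le-d^*(u,v)/2\le\min\{\rho(p,u),\rho(p,v)\}.
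\]
Take a segment of length $\rho(p,u)$ for each $u\in S$, and identify the initial parts of length $-d^*(u,v)/2$ of the segments of $u$ and $v$. The identifications are transitive by the strong triangle inequality, so they produce a tree. The far ends of these two segments are at distance $\rho(p,u)+\rho(p,v)+d^*(u,v)$, which lies in $[\rho(u,v)-t,\rho(u,v)]$. Attach each $u$ to the far end of its segment by an edge of length $t/4$.
\end{proof}

\subsection{Rounding fractional labels}

\begin{definition}[Stages]
A \emph{stage} on a finite set $V$ consists of a symmetric reflexive relation, with neighborhoods $N(u)$, and a vector $q_u\in\QQ_{\ge0}^V$ for each $u\in V$. The \emph{yield} of $u$ is
\[
 \pi(u)=\frac{\sum_{\ell}q_u(\ell)}{\sum_\ell\max_{v\in N(u)}q_v(\ell)},
\]
or $0$ if $q_u=0$. A set $J\subseteq V$ \emph{passes} the stage if there is a labeling $\mu:J\to V$ such that $q_u(\mu(u))>0$ for all $u\in J$, and $\mu(u)=\mu(v)$ whenever $u,v\in J$ are neighbors.
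\end{definition}

The next lemma is a deterministic form of Kleinberg--Tardos rounding~\cite{kt,kr}, applied independently at each stage.

\begin{lemma}[Rounding]
\label{lem:rounding}
Given stages with yields $\pi_1,\ldots,\pi_m$ and weights $w\ge0$, one can find in polynomial time a set $J$ that passes every stage and satisfies
\[
 w(J)\ge\sum_{u\in V}w(u)\prod_{i=1}^m\pi_i(u).
\]
\end{lemma}
\begin{proof}
First consider one stage. Maintain a set $U$ of undecided points, initially those with $q_u\ne0$. For a label $\ell$ and $\theta>0$, put
\[
 C=\{v\in V:q_v(\ell)\ge\theta\},\qquad C^+=\{u\in V:N(u)\cap C\ne\varnothing\},
\]
and let
\[
 G(\ell,\theta)=w(U\cap C)-\sum_{u\in U\cap C^+}w(u)\pi(u).
\]
By the definition of the yield, each $u\in U$ contributes zero to $\sum_\ell\int_0^\infty G(\ell,\theta)\,d\theta$. If $U\ne\varnothing$, the pairs with $U\cap C^+\ne\varnothing$ have positive measure, and $G$ vanishes on the other pairs. So one of the former pairs has $G\ge0$. It can be found by trying the positive entries of the vectors as values of $\theta$. Add $U\cap C$ to $J$ with label $\ell$, remove $C^+$ from $U$, and repeat.

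There are at most $|V|$ rounds, and summing the inequalities $G\ge0$ gives $w(J)\ge\sum_uw(u)\pi(u)$. When a point enters $J$, all its undecided neighbors leave $U$. Hence two neighbors in $J$ entered in the same round and have the same label.

For several stages, process them in order. At stage $i$, use weight $w(u)\prod_{h>i}\pi_h(u)$ if $u$ belongs to all sets chosen so far, and weight zero otherwise. The sum of $w(u)$ times the product of the unprocessed yields, over points in all chosen sets, never decreases. Return the intersection of the chosen sets. It passes every stage because passing is inherited by subsets.
\end{proof}

\section{Nested balls and rounding without loss}
\label{sec:lossless}

\subsection{The relaxation}

A \emph{ball system} on $V$ consists of sets $B_j(u)\subseteq V$ for $0\le j\le m$ and lists $\Lambda_j(u)\subseteq V$ for $0\le j<m$. We require that $B_0(u)=\{u\}$, that each relation $v\in B_j(u)$ is symmetric and reflexive, and that
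\begin{equation}
\label{eq:nesting}
 v\in B_j(u)\quad\Longrightarrow\quad B_j(v)\subseteq B_{j+1}(u)\qquad(j<m).
\end{equation}
A set $I\subseteq V$ is \emph{admissible} if for each $j<m$ there is a labeling $\lambda_j:I\to V$ such that, for every $u\in V$,
\[
 \lambda_j\text{ is constant on }B_{j+1}(u)\cap I,
 \qquad
 \lambda_j(B_j(u)\cap I)\subseteq\Lambda_j(u).
\]

\begin{theorem}[Rounding without loss]
\label{thm:lossless}
Given a ball system and weights $w\ge0$, one can find in polynomial time a set $J$ with $w(J)\ge w(I)$ for every admissible $I$, and with the following property. If $j<m$ and $u_0,\ldots,u_t\in J$ satisfy $u_i\in B_j(u_{i-1})$ for $1\le i\le t$, then $\Lambda_j(u_0)\cap\Lambda_j(u_t)\ne\varnothing$.
\end{theorem}
\begin{proof}
Use variables $y_j(u)\in[0,1]$ and $q_j(u,\ell)\ge0$, where $q_j(u,\ell)=0$ for $\ell\notin\Lambda_j(u)$. Maximize $\sum_uw(u)y_0(u)$ subject to
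\begin{equation}
\label{eq:lp}
 \sum_\ell q_j(u,\ell)=y_j(u),
 \qquad
 \sum_\ell\max_{v\in B_j(u)}q_j(v,\ell)\le y_{j+1}(u)
 \qquad(u\in V,\ j<m).
\end{equation}
With one extra variable for each maximum, this is a linear program of polynomial size.

Let $I$ be admissible. Let $y_j(u)$ indicate whether $B_j(u)$ meets $I$, and let $q_j(u,\ell)$ indicate whether it contains a point of $I$ with $\lambda_j$-label $\ell$. By~\eqref{eq:nesting}, the balls $B_j(v)$ with $v\in B_j(u)$ all lie in $B_{j+1}(u)$. Together they see at most one label, and they see none if $y_{j+1}(u)=0$. So this solution is feasible, and the optimum is at least $w(I)$.

Take an optimal solution, and let stage $j$ have neighborhoods $B_j(u)$ and vectors $q_j(u,\cdot)$. The constraints imply $y_j(u)\le y_{j+1}(u)$. If $y_0(u)>0$, they also give
\[
 \prod_{j=0}^{m-1}\pi_j(u)\ge\prod_{j=0}^{m-1}\frac{y_j(u)}{y_{j+1}(u)}=\frac{y_0(u)}{y_m(u)}\ge y_0(u).
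\]
Lemma~\ref{lem:rounding} therefore returns a set $J$ whose weight is at least the optimum of the linear program. The points $u_0,\ldots,u_t$ in the statement receive a common label at stage $j$, and this label belongs to all their lists.
\end{proof}

\subsection{Multiplicative distortion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r_0$ be half the smallest positive distance, put $r_j=2^jr_0$, and let $m$ be least such that $r_{m-1}$ is at least the diameter. The number $m$ is polynomial in the input length. Define
\[
 B_j(u)=\{v:\rho(u,v)\le r_j\},
 \qquad
 \Lambda_j(u)=\{\ell:\rho(u,\ell)\le(4c+1)r_j\}.
\]
The triangle inequality gives~\eqref{eq:nesting}.

Every set $I$ of ultrametric distortion at most $c$ is admissible. To see this, join two points of $I$ when their distance is at most $4r_j$, and label each connected component by one of its points. A ball $B_{j+1}(u)$ has diameter at most $4r_j$, so it meets at most one component. Components have diameter at most $4cr_j$ by Lemma~\ref{lem:chains}(a), so the label of any point of $B_j(u)\cap I$ lies in $\Lambda_j(u)$.

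Let $J$ be given by Theorem~\ref{thm:lossless}. Then $A=X\setminus J$ has weight at most $\OPT^\times_c(X,w)$. For distinct $u,v\in J$, choose the least $j$ with $\rho^*_J(u,v)\le r_j$. We have $1\le j<m$ and $r_j<2\rho^*_J(u,v)$. The lists $\Lambda_j(u)$ and $\Lambda_j(v)$ intersect, so
\[
 \rho(u,v)\le2(4c+1)r_j\le(16c+4)\rho^*_J(u,v).
\]
Return $\upsilon=(16c+4)\rho^*_J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:budget}]
By Lemma~\ref{lem:chains}(a), the optimal distortion $c^*$ is a ratio of two input distances. Run Theorem~\ref{thm:main} for every such ratio $c\ge1$, and use the smallest $c$ whose output meets the budget. Then $c\le c^*$, and the distortion is at most $16c^*+4\le20c^*$.
\end{proof}

\subsection{Additive error with factor three}

\begin{proposition}
\label{prop:three}
Given a dissimilarity $d$, weights $w\ge0$, and $\delta\ge0$, one can find in polynomial time a $6\delta$-flat set $J$ such that $w(X\setminus J)\le3w(X\setminus I)$ for every $\delta$-flat set $I$.
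\end{proposition}
\begin{proof}
We begin with local ratio~\cite{localratio}. While some triple of points with positive residual weights is not $\delta$-flat, subtract the smallest of its three residual weights from all three. Let $\omega$ be the final weights, and let $V$ be their support. On $V$ we have
\begin{equation}
\label{eq:three-point}
 d(a,b)\le\max\{d(a,u),d(u,b)\}+\delta.
\end{equation}
A $\delta$-flat set $I$ omits a point of every triple used, so $(w-\omega)(X)\le3(w-\omega)(X\setminus I)$. It is therefore enough to find a $6\delta$-flat set $J\subseteq V$ with $\omega(J)\ge\omega(I\cap V)$ for all such $I$.

If $\delta=0$ or $|V|\le1$, take $J=V$. Otherwise, shorten to $7\delta$ every larger gap between consecutive distinct values of $d$. This preserves~\eqref{eq:three-point} and does not change which sets are $t$-flat for $t\le6\delta$. Let $r_0=\min d-\delta$, with the minimum over distinct pairs, and let $r_j=r_0+j\delta$. Some $m=O(n^2)$ has $r_{m-1}\ge\max d$. On $V$, let $B_j(u)$ and $\Lambda_j(u)$ be the $d$-balls about $u$ of radii $r_j$ and $r_j+4\delta$. Inequality~\eqref{eq:three-point} gives~\eqref{eq:nesting}.

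Label $I\cap V$ by representatives of its components at threshold $r_j+2\delta$. A ball $B_{j+1}(u)$ has diameter at most this threshold, and each component has diameter at most $r_j+3\delta$. By~\eqref{eq:three-point}, $I\cap V$ is admissible. Apply Theorem~\ref{thm:lossless} with weights $\omega$. For distinct $u,v\in J$ and the least $j$ with $d^*_J(u,v)\le r_j$, the two lists intersect. Hence $d(u,v)\le r_j+5\delta\le d^*_J(u,v)+6\delta$.
\end{proof}

\section{Coherent sets and a packing inequality}
\label{sec:structure}

We now prepare the improvement from $3$ to $2+\gamma$. Until Section~\ref{subsec:final}, $d$ is a dissimilarity with values in $\{0,\ldots,D\}$, and the benchmark is the heaviest $1$-flat set. Fix an integer $g\ge2$ and put
\begin{equation}
\label{eq:constants}
 L=3g^2,\qquad M=L+2g^4(2L+1),\qquad E=M+3L+1,\qquad K=2g^2(E+2L).
\end{equation}
Thus $K=O(g^8)$. All levels $h,i,j$ below are integers.

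\subsection{Local distributions and coherence}

A function $y$ on a family of subsets of $X$ is \emph{locally realizable} if, for any at most $2g^2+1$ members of the family, there is a random $1$-flat set $I$ such that $y(S)=\Pr[S\cap I\ne\varnothing]$ for each of those members $S$. Such a function takes values in $[0,1]$ and is monotone under inclusion. We write
\[
 Z(S)=2y(S)-1,\qquad Z_I(S)=2\Pr[S\cap I\ne\varnothing]-1,
\]
and identify points with singletons. The quantity $Z_I(S)$ is defined for every $S\subseteq X$.

In this section, $y$ is locally realizable on the singletons of $X$, and
\[
 Y=\{u\in X:Z(u)\ge1/g\},\qquad B_j(u)=\{v\in Y:d(u,v)\le j\}\quad(u\in Y).
\]
These balls need not satisfy~\eqref{eq:nesting}.

\begin{definition}[Coherent sets]
A nonempty set $S\subseteq Y$ is \emph{$h$-coherent} if, for every $s\in Y$, the set
\[
 \{\max\{d(s,a),h\}:a\in S\}
\]
is an interval of integers. A subset of $Y$ is \emph{$h$-scattered} if it has no $h$-coherent subset with two or more points.
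\end{definition}

Singletons are coherent, and an $h$-coherent set is $h'$-coherent for all $h'\ge h$. The union of two intersecting $h$-coherent sets is $h$-coherent. Hence every subset of $Y$ is partitioned by its maximal $h$-coherent subsets, which we call its \emph{$h$-parts}. This partition coarsens as $h$ grows, and choosing one point from each $h$-part gives an $h$-scattered set. To compute the parts, repeatedly split a noncoherent set at a missing value; no coherent subset is ever cut.

\begin{lemma}[Splitting]
\label{lem:splitting}
Let $P_1,\ldots,P_m$ be disjoint $h$-coherent sets such that no union of two or more of them is $h$-coherent. Suppose $d(a,b)\le h$ whenever $a$ and $b$ lie in different sets. There is $W\subseteq Y$ with $|W|\le m-1$ such that
\[
 \sum_{i=1}^mZ_I(P_i)\le Z_I(P_1\cup\cdots\cup P_m)
\]
for every random $1$-flat set $I$ that contains each point of $W$ with probability at least $1/2$.
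\end{lemma}
\begin{proof}
The case $m=1$ is trivial. For $m\ge2$, choose $s\in Y$ such that the values of $f=\max\{d(s,\cdot),h\}$ on the union skip an integer. Each $P_i$ lies on one side of that integer. Let $P^-$ and $P^+$ be the unions of the sets below and above it. For $a\in P^-$ and $b\in P^+$,
\[
 d(s,b)=f(b)\ge f(a)+2\ge\max\{d(s,a),d(a,b)\}+2.
\]
So a $1$-flat set containing $s$ cannot meet both $P^-$ and $P^+$. If $\Pr[s\in I]\ge1/2$, then
\[
 Z_I(P^-\cup P^+)=Z_I(P^-)+Z_I(P^+)+1-2\Pr[I\text{ meets both}]\ge Z_I(P^-)+Z_I(P^+).
\]
Put $s$ in $W$ and apply induction to the two sides.
\end{proof}

\subsection{Coherent balls are nested}

\begin{lemma}[Local boundedness]
\label{lem:bounded}
Let $u\in Y$.
\begin{enumerate}[label=(\alph*)]
\item Every $(j+1)$-scattered subset of $B_j(u)$ has at most $g^2$ points.
\item Every $j$-coherent subset $S$ of $B_j(u)$ satisfies
\begin{equation}
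\label{eq:range}
 d(s,a)\le\max\{d(s,b),j\}+L\qquad(a,b\in S,\ s\in Y).
\end{equation}
In particular, $d(a,b)\le j+L$ for all $a,b\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $R\subseteq B_j(u)$ is $(j+1)$-scattered and has $g^2+1$ points. Realize $y$ on $u$ and the points of $R$ by a random $1$-flat set $I$. Each $a\in R$ satisfies $\Pr[u,a\in I]\ge y(u)+y(a)-1\ge1/g$. Thus some outcome contains $u$ and a set $R'$ of $g+1$ points of $R$. Flatness of this outcome shows that all values of $d$ on $R'$ are at most $j+1$.

Apply Lemma~\ref{lem:splitting} to the singletons of $R'$ with $h=j+1$. Realize $y$ on the at most $2g+1$ points of $R'\cup W$ by a random set $I'$. We get $Z_{I'}(R')\ge(g+1)/g>1$, a contradiction. This proves (a).

If~\eqref{eq:range} fails for $s$, coherence gives $g^2+1$ points of $S$ on which $\max\{d(s,\cdot),j\}$ takes values $t,t+3,\ldots,t+3g^2$. The values of $\max\{d(s,\cdot),j+1\}$ on these points still differ pairwise by at least $2$. The points are therefore $(j+1)$-scattered, contrary to (a). The last assertion is the case $s=b$.
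\end{proof}

For $u\in Y$, the \emph{coherent ball} $C_j(u)$ is the $j$-part of $B_j(u)$ containing $u$. These sets increase with $j$. They equal $\{u\}$ for $j<0$ and $Y$ for $j\ge D$.

\begin{lemma}[Nesting]
\label{lem:nesting}
If $C_j(u)\cap C_j(v)\ne\varnothing$, then $C_j(v)\subseteq C_{j+L}(u)$.
\end{lemma}
\begin{proof}
Let $b$ lie in the intersection. For $a\in C_j(v)$, inequality~\eqref{eq:range} gives $d(u,a)\le\max\{d(u,b),j\}+L=j+L$. So $C_j(u)\cup C_j(v)$ is a $(j+L)$-coherent subset of $B_{j+L}(u)$ containing $u$.
\end{proof}

\subsection{Packing the balls of all neighbors}

The algorithm uses levels spaced $K$ apart. Its neighborhoods at level $j$ are
\begin{equation}
\label{eq:neighbors}
 N_j(u)=\{v\in B_j(u):v\in C_{j+K-L}(u)\text{ and }u\in C_{j+K-L}(v)\}.
\end{equation}
This relation is symmetric and reflexive. Put $S_j(u)=\bigcup_{v\in N_j(u)}C_j(v)$. By~\eqref{eq:range} with $s=u$, and by Lemma~\ref{lem:nesting} at level $j+K-L$,
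\begin{equation}
\label{eq:contained}
 u\in S_j(u)\subseteq B_{j+L}(u)\cap C_{j+K}(u).
\end{equation}

\begin{lemma}[A level with no ambiguous pair]
\label{lem:clean}
There is a level $h$ with $j+L<h\le j+M$ such that $S_j(u)$ has at most $g^2$ $h$-parts and, for any two of them, the values of $d$ between them are either all at most $h$ or all at least $h+2$.
\end{lemma}
\begin{proof}
For $h>j+L$ we have $S_j(u)\subseteq B_{h-1}(u)$, so there are at most $g^2$ $h$-parts by Lemma~\ref{lem:bounded}(a). Since the partitions coarsen, fewer than $2g^2$ sets occur as parts over all these levels. They form fewer than $2g^4$ unordered pairs.

Fix two sets that are parts at the same level, and let $h_0>j+L$ be the first such level. Let $t$ be the larger of $h_0$ and the smallest value of $d$ between the two sets. Applying~\eqref{eq:range} at level $h_0$ once in each set shows that every value between them is at most $t+2L$. If the pair violates the conclusion at a level $h\ge h_0$, then some value is at most $h+1$ and some value is at least $h+1$. Hence $t\le h+1\le t+2L$. Each pair excludes at most $2L+1$ levels, so fewer than $M-L$ levels are excluded in total.
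\end{proof}

Let $\PP_j(u)$ be the partition of $S_j(u)$ into $h$-parts for the least such $h$. Each $C_j(v)$ with $v\in N_j(u)$ lies in one member of $\PP_j(u)$. All these sets are determined by $d$ and $Y$ and can be computed in polynomial time.

We use the following special case of Theorem~2 in the arXiv version of~\cite{aprile}. Two vertices are \emph{true twins} if they have the same closed neighborhood, and $P_3$ is the path on three vertices.

\begin{theorem}[Aprile et al.~\cite{aprile}]
\label{thm:aprile}
Let $H$ be a graph with no true twins and with a vertex adjacent to all others. There is a function $\kappa:V(H)\to\ZZ_{\ge0}$ for which one of the following holds, where $\operatorname{opt}$ is the minimum $\kappa$-weight of a vertex set meeting every induced $P_3$:
\begin{enumerate}[label=(\alph*)]
\item $\kappa$ is not identically zero and $\kappa(V(H))\le2\operatorname{opt}$;
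\item $\kappa\ge1$ everywhere and $\kappa(V(H))\le2\operatorname{opt}+1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Packing inequality]
\label{thm:packing}
Suppose $y$ is extended to a locally realizable function on a family containing the singletons, $C_{j+K}(u)$, and the members of $\PP_j(u)$. Then
\[
 \sum_{P\in\PP_j(u)}Z(P)\le Z(C_{j+K}(u)).
\]
\end{theorem}
\begin{proof}
Let $h$ be the level defining $\PP_j(u)$. Join two parts when all values of $d$ between them are at most $h$. The part containing $u$ is adjacent to all others, by~\eqref{eq:contained} and Lemma~\ref{lem:clean}. The parts met by a $1$-flat set contain no induced $P_3$, since one point from each part of such a path would give two steps at most $h$ whose ends have value at least $h+2$.

Let $T_1,\ldots,T_t$ be the unions of the parts in the true-twin classes of this graph. Each class is a clique, so Lemma~\ref{lem:splitting} applies to its parts. The resulting sets $W$ have fewer than $g^2$ points in total. Realize $y$ on these points, on all parts, and on $C_{j+K}(u)$ by a random $1$-flat set $I$. Then
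\begin{equation}
\label{eq:classes}
 \sum_{P\in\PP_j(u)}Z(P)\le\sum_{i=1}^tZ_I(T_i).
\end{equation}
Every part contains a point of $Y$, so monotonicity gives $Z_I(T_i)>0$ for all $i$.

Let $H$ be the quotient graph on the classes, and take $\kappa$ from Theorem~\ref{thm:aprile}. Put $\sigma_i=1$ if $I$ meets $T_i$, and $\sigma_i=-1$ otherwise. The classes missed by $I$ meet every induced $P_3$ of $H$. In every outcome, therefore,
\[
 \sum_i\kappa(i)\sigma_i\le\kappa(V(H))-2\operatorname{opt}.
\]
In case (a) the right side is at most $0$, while the left side has positive expectation. So case (b) holds. The left side is then always at most $1$, and it is at most $-1$ when $I$ misses $S_j(u)$. Taking expectations,
\[
 \sum_iZ_I(T_i)\le\sum_i\kappa(i)Z_I(T_i)\le Z_I(S_j(u))\le Z(C_{j+K}(u)),
\]
where the last step uses~\eqref{eq:contained}. Combine this with~\eqref{eq:classes}.
\end{proof}

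\section{Algorithm and approximation analysis}
\label{sec:algorithm}

\subsection{Labels on coherent sets}

Let $y$ be locally realizable on the singletons, and define $Y$ and the sets of Section~\ref{sec:structure} from it. For $0\le j<D+K$, put
\[
 \FF_j=\{C_j(u):u\in Y\}\cup\bigcup_{u\in Y}\PP_j(u).
\]
Let $\FF$ consist of the singletons of $X$ and the members of all these families. It contains every coherent ball. The system $\mathrm{LP}(Y)$ has variables $y(S)$ for $S\in\FF$ and $p_j(S,\ell)\ge0$ for $S\in\FF_j$ and $\ell\in Y$. It requires $y$ to be locally realizable on $\FF$, and
\begin{align}
 \textstyle\sum_\ell p_j(S,\ell)&=y(S), \label{eq:p-mass}\\
 p_j(S,\ell)&\le p_j(S',\ell)&&\text{if }S\subseteq S', \label{eq:p-monotone}\\
 p_j(S,\ell)&=0&&\text{unless }S\subseteq C_{j+E-L}(\ell). \label{eq:p-support}
\end{align}

\begin{lemma}[Validity]
\label{lem:validity}
The incidence vector of every $1$-flat set $I\subseteq X$ extends to a solution of $\mathrm{LP}(Y)$.
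\end{lemma}
\begin{proof}
Give each $S\in\FF$ the value $1$ if it meets $I$, and $0$ otherwise. Fix $j$. Every member of $\FF_j$ is $(j+M)$-coherent and satisfies~\eqref{eq:range} at level $j+M$. Join two points of $I\cap Y$ if a member of $\FF_j$ contains both, and choose a representative in each component. Let $p_j(S,\ell)$ indicate that $\ell$ is a representative whose component meets $S$. Each $S\in\FF_j$ meets at most one component, so~\eqref{eq:p-mass} and~\eqref{eq:p-monotone} hold.

Joined points have value at most $j+M+L$. By flatness, all values within a component are at most $j+M+L+1$. Consider the union of the members of $\FF_j$ that meet the component of $\ell$. It contains $\ell$, and it is $(j+M)$-coherent because these members are linked by intersections. By~\eqref{eq:range} with $s=\ell$, it lies in $B_{j+M+2L+1}(\ell)=B_{j+E-L}(\ell)$. Hence it lies in $C_{j+E-L}(\ell)$, which proves~\eqref{eq:p-support}.
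\end{proof}

Call $y\in[0,1]^X$ \emph{good} if it is locally realizable on the singletons and extends to a solution of $\mathrm{LP}(Y)$ for its own set $Y$. Section~\ref{subsec:time} shows how to find a good vector of small cost. Fix one, together with an extension, and put $x(u)=1-y(u)$.

Stage $j$ on $Y$ has the neighborhoods~\eqref{eq:neighbors} and the vectors $q_u=\zeta_j(C_j(u),\cdot)$, where
\[
 \zeta_j(S,\ell)=\left(2-\frac1{y(S)}\right)p_j(S,\ell)\qquad(S\in\FF_j).
\]
The factor in parentheses is positive and monotone in $S$. Thus $\zeta_j$ is nonnegative and monotone in $S$, and $\sum_\ell\zeta_j(S,\ell)=Z(S)$.

A pair can be close in $d$ without being a pair of neighbors. Such a pair should already be excluded at a higher stage, and this can fail only near certain levels. Call a level $i$ \emph{critical} for $u\in Y$ if there is a point
\[
 v\in C_{i+E}(u)\setminus C_{i-L}(u)\qquad\text{with}\qquad d(u,v)\le i-2L.
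\]

\begin{algorithm}[H]
\caption{\textsc{FlatSubset}$(X,d,w,g)$}
\label{alg:flat}
\begin{algorithmic}[1]
\Require A dissimilarity with values in $\{0,\ldots,D\}$, weights $w\ge0$, and an integer $g\ge2$
\Ensure A $2K$-flat set $J$
\State Find a good vector $y$ by Lemma~\ref{lem:runtime}, and extend it to a solution of $\mathrm{LP}(Y)$
\For{$r=0,\ldots,K-1$}
 \State Let $R_r$ be the set of $u\in Y$ having a critical level $i\equiv r\pmod K$
\EndFor
\State Choose $r$ minimizing $w(R_r)$
\State Apply Lemma~\ref{lem:rounding} to the stages $j\equiv r\pmod K$ with $0\le j<D+K$, obtaining $J_0\subseteq Y$
\State \Return $J=J_0\setminus R_r$
\end{algorithmic}
\end{algorithm}

\subsection{Feasibility}

\begin{lemma}[Feasibility]
\label{lem:feasibility}
The set $J$ returned by Algorithm~\ref{alg:flat} is $2K$-flat.
\end{lemma}
\begin{proof}
Suppose $u,v\in J$ receive the same label $\ell$ at stage $j$. By~\eqref{eq:p-support}, both lie in $C_{j+E-L}(\ell)$. This set meets $C_{j+E-L}(u)$ at $u$, so Lemma~\ref{lem:nesting} gives
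\begin{equation}
\label{eq:same-label}
 v\in C_{j+E}(u).
\end{equation}

We claim that, at each stage $j$ used by the algorithm, any $u,v\in J$ with $d(u,v)\le j$ are neighbors. The highest stage has $j\ge D$, where all coherent balls equal $Y$, so the claim holds there. For a lower stage, put $i=j+K$. By downward induction, $u$ and $v$ are neighbors at stage $i$ and receive the same label. Hence $v\in C_{i+E}(u)$. Since $d(u,v)\le i-2L$ and $i$ is not critical for $u$, we get $v\in C_{i-L}(u)$. Symmetrically, $u\in C_{i-L}(v)$. Thus $v\in N_j(u)$.

Now take a chain in $J$ between distinct points $u$ and $v$, with largest step $t$. Some stage $j$ in use satisfies $t\le j<t+K$. By the claim, all points of the chain have the same label at this stage. Then~\eqref{eq:same-label} gives $d(u,v)\le j+E\le t+2K$.
\end{proof}

\subsection{Charging the deleted weight}

\begin{lemma}[Few critical levels]
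\label{lem:critical}
A point $u\in Y$ has at most $Kx(u)/g$ critical levels.
\end{lemma}
\begin{proof}
Put $\phi(i)=Z(C_i(u))$. This function is nondecreasing, with values between $Z(u)=1-2x(u)$ and $1$. Suppose $i$ is critical with witness $v$, and let $P=C_{i-2L}(u)$. The set $P\cup\{v\}$ lies in $B_{i-L}(u)$ and contains $u$. Since $v\notin C_{i-L}(u)$, it is not $(i-L)$-coherent. By~\eqref{eq:range}, each $a\in P$ satisfies
\[
 d(v,a)\le\max\{d(v,u),i-2L\}+L=i-L.
\]
So Lemma~\ref{lem:splitting} applies to $P$ and $\{v\}$ at level $i-L$. Realizing $y$ on $P$, $v$, the point of $W$, and $C_{i+E}(u)$ gives
\[
 \phi(i+E)\ge\phi(i-2L)+Z(v)\ge\phi(i-2L)+1/g.
\]
Summed over all integers $i$, the nonnegative differences $\phi(i+E)-\phi(i-2L)$ total at most $2x(u)(E+2L)$. The number of critical levels is therefore at most $2g(E+2L)x(u)=Kx(u)/g$.
\end{proof}

\begin{theorem}[Approximation guarantee]
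\label{thm:approximation}
The set $J$ returned by Algorithm~\ref{alg:flat} satisfies
\[
 w(X\setminus J)\le\left(2+\frac4g\right)\sum_{u\in X}w(u)x(u).
\]
\end{theorem}
\begin{proof}
Fix $u\in Y$ and a stage $j$. Each $C_j(v)$ with $v\in N_j(u)$ lies in a member of $\PP_j(u)$. Monotonicity of $\zeta_j$ and Theorem~\ref{thm:packing} give
\[
 \sum_\ell\max_{v\in N_j(u)}\zeta_j(C_j(v),\ell)
 \le\sum_{P\in\PP_j(u)}\sum_\ell\zeta_j(P,\ell)
 =\sum_{P\in\PP_j(u)}Z(P)
 \le Z(C_{j+K}(u)).
\]
The yield of $u$ is thus at least $Z(C_j(u))/Z(C_{j+K}(u))$. Over the stages in use, these ratios telescope to at least $Z(u)=1-2x(u)$. By Lemma~\ref{lem:rounding},
\[
 w(Y\setminus J_0)\le2\sum_{u\in Y}w(u)x(u).
\]
Averaging Lemma~\ref{lem:critical} over the $K$ residues gives $w(R_r)\le g^{-1}\sum_{u\in Y}w(u)x(u)$. Finally, each $u\notin Y$ has $x(u)>(1-1/g)/2$, and hence $(2+4/g)x(u)\ge1$. Adding the three contributions proves the bound.
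\end{proof}

\subsection{Running time}
\label{subsec:time}

The system $\mathrm{LP}(Y)$ depends on the vector being rounded. We handle this by the round-or-cut method of Carr et al.~\cite{carr}.

\begin{lemma}[Finding a good vector]
\label{lem:runtime}
For fixed $g$, one can find, in time polynomial in $D$ and the input length, a good vector $y$ with $\sum_uw(u)(1-y(u))\le w(X\setminus I)$ for every $1$-flat set $I$.
\end{lemma}
\begin{proof}
Local realizability has an explicit linear description of polynomial size. Indeed, given at most $2g^2+1$ sets and a $1$-flat set $I$, keep one point of $I$ from each set that it meets. The result is $1$-flat and meets exactly the same sets. So each tuple of sets needs only one probability variable for each $1$-flat set with at most $2g^2+1$ points.

Given a rational vector $y$, first test local realizability on the singletons. If it holds, construct $\mathrm{LP}(Y)$ and test whether $y$ extends to a solution. If either test fails, linear programming duality gives, in polynomial time, an inequality violated by $y$ and satisfied by the projection of the tested system to the singleton variables. By Lemma~\ref{lem:validity}, the incidence vector of every $1$-flat set satisfies this inequality.

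Scale the weights to integers. For an integer $T$, let $Q_T$ be the convex hull of the incidence vectors of $1$-flat sets $I$ with $w(X\setminus I)\le T$. Together with the inequality $\sum_uw(u)(1-y(u))\le T$, the tests either separate $y$ from $Q_T$ or show that $y$ is good and has cost at most $T$. Run the ellipsoid algorithm for nonemptiness of the $0/1$-polytope $Q_T$ with this oracle~\cite{gls}, and stop if the second case occurs. In polynomial time we obtain a good vector of cost at most $T$, or learn that $Q_T=\varnothing$. The run succeeds for $T=w(X)$ and fails for $T=-1$. Binary search finds $T$ such that it succeeds for $T$ and fails for $T-1$. Then $w(X\setminus I)\ge T$ for every $1$-flat set $I$.
\end{proof}

The other steps of Algorithm~\ref{alg:flat} are polynomial in $D$ and the input length as well. Only the exponent in Lemma~\ref{lem:runtime}, and in solving $\mathrm{LP}(Y)$, depends on $g$.

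\subsection{Returning to the input metric}
\label{subsec:final}

\begin{proposition}
\label{prop:two}
Fix $g\ge2$. Given any dissimilarity $d$, weights $w\ge0$, and $\delta\ge0$, one can find in polynomial time a $(4K+1)\delta$-flat set $J$ such that $w(X\setminus J)\le(2+4/g)\,w(X\setminus I)$ for every $\delta$-flat set $I$.
\end{proposition}
\begin{proof}
Scan the distinct values of $d$ in increasing order. Open a new bucket whenever a value exceeds the minimum of the current bucket by more than $\delta$. The first bucket has level $0$. A new bucket raises the level by $2K+1$ if its first value exceeds the preceding value by more than $\delta$, and by $1$ otherwise. Replacing values by levels gives a dissimilarity $\hat d$ with $D\le(2K+1)n^2$.

Two values differing by at most $\delta$ have levels differing by at most $1$. So every $\delta$-flat set for $d$ is $1$-flat for $\hat d$. Conversely, when the level rises by $1$, the bucket minimum rises by at most $2\delta$. Two values whose levels differ by at most $2K$ therefore differ by at most $(4K+1)\delta$. Run Algorithm~\ref{alg:flat} on $\hat d$, and apply Lemma~\ref{lem:feasibility}, Theorem~\ref{thm:approximation}, and Lemma~\ref{lem:runtime}.
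\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
For (i) use Proposition~\ref{prop:three}, and for (ii) use Proposition~\ref{prop:two} with $g=\lceil4/\gamma\rceil$. For ultrametrics, take $d=\rho$ and $\delta=2\varepsilon$. Lemma~\ref{lem:chains}(b) gives the weight bounds and errors at most $6\varepsilon$ and $(4K+1)\varepsilon$, respectively.

For tree metrics, take $d=d_p$ and $\delta=6\varepsilon$ for every $p\in X$, and return the lightest deletion set. By Lemma~\ref{lem:chains}(c), every run has error at most $18\varepsilon$ or $3(4K+1)\varepsilon$, respectively. Some optimal solution retains a point, and the run with that point as $p$ satisfies the weight bound.

For the last statement, apply the bucketing in Proposition~\ref{prop:two} to $\rho$, with ``by more than $\delta$'' replaced by ``by a factor greater than $c$.'' By Lemma~\ref{lem:chains}(a), sets of distortion at most $c$ become $1$-flat, and $2K$-flat sets have distortion at most $c^{4K+1}$.
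\end{proof}

\appendix
\section{Necessity of the loss in distortion}
\label{app:hardness}

An instance of Multicut is a graph with edge weights and pairs $(s_1,t_1),\ldots,(s_m,t_m)$ of distinct vertices. It asks for a minimum weight edge set separating every pair. The problem is NP-hard~\cite{dahlhaus}, and under UGC it is NP-hard to approximate within any constant factor~\cite{ckkrs}.

\begin{proof}[Proof of Proposition~\ref{prop:hardness}]
Subdivide each edge of a Multicut instance by a point carrying the weight of that edge. Every other point in the constructions below has weight greater than $\alpha$ times the total edge weight. In each construction, deleting the subdivision points of a multicut will be feasible for the benchmark. An algorithm with factor $\alpha$ can then delete only subdivision points, and we show that those points must form a multicut. This gives an $\alpha$-approximation for Multicut.

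For (a), attach two new pendant paths of length $c$ for each $i$, one at $s_i$ and one at $t_i$. Call the resulting graph $\Gamma$. Define $f:V(\Gamma)\to\ZZ^m$ to be $he_i$ at the $h$th new point of the first path, $-he_i$ at the $h$th new point of the second, and zero off the new paths. Put
\[
 \rho(u,v)=\max\bigl\{\min\{\operatorname{dist}_\Gamma(u,v),2\},\ \|f(u)-f(v)\|_\infty\bigr\}.
\]
This is a metric of diameter $2c$. Edges of $\Gamma$ have distance $1$, and all other distinct pairs have distance at least $2$. After a multicut is deleted, each component of $\Gamma$ contains at most one of the two paths for each $i$, so it has diameter at most $c$. A chain between different components has a step of at least $2$. By Lemma~\ref{lem:chains}(a), the distortion is at most $c$. If some pair is not separated, the tips of its two paths have distance $2c$ and are joined by steps of length $1$, so the distortion is at least $2c$.

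For (b), use the subdivided graph without the pendant paths. Let $\rho$ be $2$ on its edges, $4$ on the pairs $(s_i,t_i)$, and $3$ on all other distinct pairs. This is a metric. Set $\varepsilon=1/2$. Deleting a multicut leaves a $1$-flat set, which is within $\varepsilon$ of an ultrametric. If some pair is not separated, the remaining set is not $t$-flat for any $t<2$. By Lemma~\ref{lem:chains}(b), its error is then at least $1=2\varepsilon$.
\end{proof}

\end{document}
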